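\documentclass[10pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fl}{\mathcal{FL}}
\newcommand{\hfk}{\widehat{\mathrm{HFK}}}
\newcommand{\hfl}{\widehat{\mathrm{HFL}}}
\newcommand{\hf}{\widehat{\mathrm{HF}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\F}{\mathbb{F}}

\title{On the surjectivity of the Floer lasagna evaluation map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhu's nonvanishing theorems and dimension bounds for the Floer lasagna module $\fl(X_n(K),K_n)$ of a knot trace with its dual knot. They all follow from one stronger statement: for every knot $K$ and every integer $n$, the evaluation map to $\hfk(S^3_n(K),K_n)$ is surjective in each relative homology class with boundary $[K_n]$. The main observation is that one cobordism in a surgery exact triangle contains a negative Hopf band, and so induces zero. In particular, the module is infinite-dimensional unless $K$ is the unknot and $n=0$.
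\end{abstract}

\maketitle
\parskip=.3em

\section{Introduction}\label{sec1}

The skein lasagna construction of Morrison, Walker and Wedrich \cite{MWW22} turns a functorial homology theory for links in $S^3$ into an invariant of a $4$-manifold $W$ with a link $L\subset\partial W$.\footnote{Manifolds are smooth, compact and oriented, and Floer homology has coefficients in $\F=\F_2$.} For Khovanov homology, Ren and Willis \cite{RW26} showed that this invariant can distinguish smooth structures. Chen \cite{Che22} applied the construction to link Floer homology and obtained the Floer lasagna module $\fl(W,L)$. Since link Floer cobordism maps exist in every $4$-manifold, this module comes with an evaluation map
\[
\ev:\fl(W,L)\to\hfl(\partial W,L),
\]
and Chen asked for its kernel and cokernel \cite[Question 1.3]{Che22}.

Let $X_n(K)$ be the trace of $n$-surgery on a knot $K\subset S^3$, let $K_n\subset S^3_n(K)$ be the dual knot, and let $U$ be the unknot. Earlier work on knot traces includes the following.
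\begin{itemize}
\item Chen \cite[Theorem 1.2]{Che22} proved that $\fl(X_0(U),L)=0$ if $L$ meets a spanning disk of $U$ transversely in one point.
\item McCulloch \cite{McC26} proved that $\fl(X_{-n}(U),\varnothing)$ has infinite dimension for $n>0$. Alishahi, Gorsky and Liu \cite{AGL26} determined the module for a family of traces with empty link, and conjectured the answer for $\mathbb{C}P^2$.
\item Zhu \cite{Zhu26} used $\ev$ to obtain lower bounds. For a local unknot in the boundary this is immediate (see Remark \ref{rem:local}). His main work concerns the dual knot, and we now recall it.
\end{itemize}

Write $D^{cc}$ for the cocore of the $2$-handle and $\widehat{F}$ for a Seifert surface of $K$ capped by the core. The classes in $\mathrm{H}_2(X_n(K),K_n)$ with boundary $[K_n]$ are $\alpha_k=[D^{cc}]+k[\widehat{F}]$ for $k\in\mathbb{Z}$, and the module has one summand for each.

\begin{theorem}[{\cite[Theorems 1.8--1.10 and Corollary 1.11]{Zhu26}}]\label{thm:zhu}
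Let $K\subset S^3$ be a knot and $n$ an integer.
\begin{enumerate}
\item If $n\ne0$, then $\dim\fl(X_n(K),K_n,\alpha_0)\ge\max\{2\tau(K)-n,0\}$.
\item $\dim\fl(X_n(K),K_n,\alpha_{-1})\ge\frac12\bigl(\dim\hfk(K)-1\bigr)$.
\item $\dim\fl(X_n(K),K_n,\alpha_{-2})\ge\frac12\bigl(\dim\hfk(K_{2,2n+1})-1\bigr)$, where $K_{2,2n+1}$ is the $(2,2n+1)$-cable.
\item If $K$ is an L-space knot and $n\ge\max\{2g(K),1\}$, then $\dim\fl(X_n(K),K_n,\alpha_{-k})\ge n$ for all $k\ge2$, so the whole module has infinite dimension.
\item $\fl(X_n(K),K_n)$ vanishes exactly when $(K,n)=(U,0)$.
\end{enumerate}
\end{theorem}

Zhu's proof, the only one we know of, treats these classes by three methods. Part (1) identifies a holomorphic triangle map with an inclusion into the dual knot mapping cone, and then separates $\mathrm{Spin}^c$ structures by the Alexander multigrading. Parts (2) and (3) count dimensions in exact triangles. Part (4) needs a further sequence of triangles, Floer simplicity of dual knots, the L-space criterion for cables, and a calculation with Alexander polynomials.

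In this paper, we replace the three arguments by a single one, which shows that the cokernel in Chen's question is zero for these pairs.

\begin{theorem}\label{thm:main}
For every knot $K\subset S^3$ and all integers $n$ and $k$, the map
\[
\ev:\fl(X_n(K),K_n,\alpha_k)\to\hfk(S^3_n(K),K_n)
\]
is surjective.
\end{theorem}

The dimension $d_n$ of the target is known from work of Hedden \cite{Hed07}, which Zhu also uses. This gives the numerical bounds.

\begin{corollary}\label{cor:main}
For every knot $K\subset S^3$ and all integers $n$ and $k$,
\[
\dim\fl(X_n(K),K_n,\alpha_k)\ge d_n\ge\max\left\{|n|,\ |n-2\tau(K)|+\dim\hfk(K)-1,\ \frac{\dim\hfk(K_{2,2n+1})-1}{2}\right\}.
\]
Unless $(K,n)=(U,0)$, all these summands are nonzero, and $\fl(X_n(K),K_n)$ is infinite-dimensional.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:zhu}]
The second term of the maximum gives (1) and (2), the third gives (3), and the first gives (4). For (5) it remains to see that $\fl(X_0(U),U_0)=0$. This is Chen's theorem above, because $U_0$ is a meridian of $U$.
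\end{proof}

The proof of Theorem \ref{thm:main} has two steps. In the surgery exact triangle for a suitable push-off of $K_n$, the cobordism that follows the trace contains an annulus bounded by the negative Hopf link. Its map vanishes for grading reasons, so the map of the trace is onto. This settles one homology class. We reach the others by adding meridians to the push-off and capping them off. The only Floer homology groups that we need to know are those of the unknot and the Hopf link.

\begin{remark}
The strategy of bounding the module by the rank of $\ev$ is Zhu's, and so is our surgery triad, which is the case $k=2$ of \cite[Section 5.2]{Zhu26}. He also adds a cancelling pair of parallel cores to a filling in \cite[Section 4.2]{Zhu26}. Juh\'asz and Zemke studied the annulus bounded by the negative Hopf link in \cite[Section 6]{JZ24}, and we claim no novelty for the calculation of its grading. The trace cobordism used in Lemma \ref{lem:cap} is computed in \cite[Theorem 1.1]{JZ20}. Labelling a double point by a class in the homology of the Hopf link is also a known idea; see \cite{CCKK25} for Khovanov homology.
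\end{remark}

\noindent\textbf{Organization of the paper.} Section \ref{sec2} states the facts about link Floer homology that enter Theorem \ref{thm:main}. Section \ref{sec3} recalls Floer lasagna modules and shows how to cap off a meridian. We prove Theorem \ref{thm:main} in Section \ref{sec4} and Corollary \ref{cor:main} in Section \ref{sec5}. Section \ref{sec6} contains two questions.

\section{Link Floer homology}\label{sec2}

Our links are oriented and have two basepoints $w,z$ on each component. These are separated by two \textit{dividing points}. A \textit{decorated link cobordism} $(W,\Sigma):(Y_1,L_1)\to(Y_2,L_2)$ is an oriented link cobordism with a properly embedded $1$-manifold in $\Sigma$, called the \textit{divides}. The divides end at the dividing points, meet every component of $\Sigma$, and split $\Sigma$ into a part $\Sigma_{\mathbf w}$ containing the $w$ basepoints and a part $\Sigma_{\mathbf z}$ containing the $z$ basepoints. A product $L\times I$ always has the product divides. The \textit{standard ball} is the unknotted pair $(B^4,D^2)$ with one dividing arc.

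A decorated link cobordism induces a map $F_{W,\Sigma}:\hfl(Y_1,L_1)\to\hfl(Y_2,L_2)$, which for us is summed over all $\mathrm{Spin}^c$ structures. The two constructions of this map, in \cite{Juh16} and \cite{Zem19a}, agree by \cite[Theorem 1.4]{JZ20}.

\begin{theorem}[\cite{Juh16,Zem19a}]\label{thm:tqft}
The maps $F_{W,\Sigma}$ are diffeomorphism invariants and respect identities and composition. The ends may be empty or disconnected, and disjoint unions give tensor products. The standard ball, read in either direction, induces the isomorphism between $\hfl(\varnothing)=\F$ and $\hfl(S^3,U)=\F$.
\end{theorem}

For links in $S^3$ we use the Maslov grading $M$ and the total Alexander grading $A$, normalized as in \cite{OS08}. If $W=S^3\times I$, then by \cite[Theorem 1.4 and Section 1.5]{Zem19b} the map $F_{W,\Sigma}$ shifts $(M,A)$ by
\begin{equation}\label{eq:shift}
\left(\chi(\Sigma_{\mathbf w})-|L_2|,\ \frac{\chi(\Sigma_{\mathbf w})-\chi(\Sigma_{\mathbf z})}{2}\right),
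\end{equation}
where $|L_2|$ is the number of components. Both Hopf links have four-dimensional homology. For the negative Hopf link $H_-$, whose linking number is $-1$, \cite[Theorem 1.3]{OS08} gives
\begin{equation}\label{eq:hopf}
\hfl(S^3,H_-)=\F_{(1,1)}\oplus\F^2_{(0,0)}\oplus\F_{(-1,-1)},
\end{equation}
where the subscripts are $(M,A)$.

Let $\mu,\lambda$ be the meridian and Seifert longitude of $K$. The meridian of $K_n$ is $\lambda+n\mu$. We take $\mu$ as the $0$-framing of $K_n$, so that its $(-j)$-framing is the curve $j\lambda+(jn+1)\mu$. The surgery exact triangle for sutured Floer homology, applied to a link exterior with meridional sutures, reads as follows.

\begin{theorem}[{\cite[Section 4]{LY24}}]\label{thm:triangle}
For a nonempty link $L$ in the exterior of $K$, there is an exact triangle
\[
\cdots\to\hfl(S^3,L)\xrightarrow{F_1}\hfl(S^3_n(K),L)\xrightarrow{F_2}\hfl(S^3_{n+1}(K),L)\to\hfl(S^3,L)\to\cdots.
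\]
Here $F_1$ is induced by an $n$-framed $2$-handle along $K$, and $F_2$ by a $(-1)$-framed $2$-handle along $K_n$. In both cobordisms the surface is $L\times I$.
\end{theorem}

\section{Floer lasagna modules}\label{sec3}

We recall the definitions from \cite{Che22}. A \textit{Floer lasagna filling} of $(W,L)$ consists of finitely many disjoint input $4$-balls $B_i\subset W^\circ$, a decorated link cobordism
\[
\Bigl(W\setminus\bigsqcup_iB_i^\circ,\ \Sigma\Bigr):\bigsqcup_i(\partial B_i,L_i)\to(\partial W,L),
\]
and labels $v_i\in\hfl(\partial B_i,L_i)$. The module $\fl(W,L)$ is spanned by fillings, subject to two relations. Fillings are multilinear in their labels, and the part of a filling inside a $4$-ball may be replaced by a single input ball, labelled by the value of the cobordism map of that part.

For nonempty $L$, the \textit{evaluation} of a filling is the image of $\bigotimes_iv_i$ under its cobordism map. By Theorem \ref{thm:tqft} this respects the relations, and so defines $\ev$.

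The \textit{class} of a filling in $\mathrm{H}_2(W,L)$ is obtained by adding to $\Sigma$ a $2$-chain in each $B_i$ with boundary $L_i$. It does not depend on these chains, and the relations preserve it. The fillings of class $\alpha$ therefore span a direct summand $\fl(W,L,\alpha)$.

\begin{remark}\label{rem:local}
For completeness, here is Zhu's criterion for a local unknot \cite[Theorem 1.1]{Zhu26}, with his argument. Suppose that $W$ and $Y=\partial W$ are connected, and that $W\setminus B^\circ$ induces a nonzero map $\hf(S^3)\to\hf(Y)$ in some $\mathrm{Spin}^c$ structure $\mathfrak{s}$. Since $\mathrm{Spin}^c$ structures extend uniquely over balls, evaluation in $\mathfrak{s}$ alone is well defined. Take the filling $U\times I$, with $U\subset\partial B$ a small unknot away from all handles, labelled by $1$. Its two basepoints can be kept in one region of every Heegaard diagram, so its map is the given nonzero one. Hence it is nonzero in $\fl(W,U)$. If $Y=S^3$, its evaluation remains nonzero after closing up $W$ with the standard ball.
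\end{remark}

\subsection{Capping off a meridian}

Let $L$ be a link in a closed $3$-manifold $Y$. Let $E\subset Y$ be a disk, with either orientation, which meets $L$ only at one dividing point and is transverse to $L$ there. Put $m=\partial E$. In $Y\times I$, take $L\times I$ together with a copy of $E$ pushed in from the incoming end. These surfaces cross at one point. Removing a small ball about that point gives a cobordism
\[
\mathcal{C}:(Y,L\cup m)\sqcup(S^3,H)\to(Y,L),
\]
where $H$ is a Hopf link. We divide the copy of $E$ by one arc through the double point, and call $\mathcal{C}$ the \textit{cap} of $m$.

\begin{lemma}\label{lem:cap}
There is a label $a\in\hfl(S^3,H)$ for which $F_{\mathcal{C}}(\,\cdot\otimes a):\hfl(Y,L\cup m)\to\hfl(Y,L)$ is surjective.
\end{lemma}

\begin{proof}
We show that the cap turned upside down gives a right inverse. Choose coordinates $(y,v)\in\mathbb{R}\times\mathbb{C}$ near $E$ in which $L=\{v=0\}$ and $E=\{y=0,\ |v|\le1\}$. In $Y\times[-3,3]$, with last coordinate $t$, consider the sphere
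\[
S=\{y=0,\ |v|^2+t^2=1\},
\]
divided by the circle on which $v$ is real. It crosses $L\times[-3,3]$ at two points, where $t=\pm1$. Remove small balls about both. The half $t\ge0$ is then $\mathcal{C}$, and the half $t\le0$ is a cobordism $\mathcal{C}':(Y,L)\sqcup(S^3,H')\to(Y,L\cup m)$.

The ball $B_0=\{y^2+|v|^2+t^2\le4\}$ now contains a cobordism from the two Hopf links to an unknot. Let
\[
P:\hfl(S^3,H')\otimes\hfl(S^3,H)\to\hfl(S^3,U)=\F
\]
be its map. Replacing the contents of $B_0$ by the standard ball gives back the identity cobordism of $(Y,L)$. Hence Theorem \ref{thm:tqft} gives
\[
F_{\mathcal{C}}\bigl(F_{\mathcal{C}'}(x\otimes a')\otimes a\bigr)=P(a'\otimes a)\,x\qquad\text{for all }x\in\hfl(Y,L),
\]
and it suffices to show that $P\ne0$.

Close up $B_0$ with a standard ball to form $S^4=\mathbb{R}^4\cup\{\infty\}$. This does not change $P$. Under stereographic projection, $S$ and the plane $\{v=0\}$ become great spheres meeting in two antipodal points, and their divides become great circles through these points. Removing the two small balls thus leaves the decorated product $(S^3,H)\times I$, with both ends incoming. By bending the identity cobordism of $(S^3,H)$ into a zigzag, we see that the identity of $\hfl(S^3,H)\ne0$ factors through $\mathrm{id}\otimes P$. So $P\ne0$.
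\end{proof}

\section{Surgery exact triangle and $\fl(X_n(K),K_n,\alpha_k)$}\label{sec4}

\subsection{A vanishing lemma}

Let $(W,\Sigma)$ be a decorated link cobordism. A \textit{compressing disk} is an embedded disk $\Delta\subset W^\circ$ with $\Delta\cap\Sigma=\partial\Delta$ which meets $\Sigma$ normally. Along $\partial\Delta$, the normal direction of $\partial\Delta$ in $\Sigma$ is a nonzero section of the normal bundle of $\Delta$. The \textit{Euler number} of $\Delta$ is the Euler number of this bundle relative to this section.

\begin{lemma}\label{lem:vanish}
If $\Sigma$ has a compressing disk of Euler number $1$ whose boundary meets the divides transversely in exactly two points, then $F_{W,\Sigma}=0$.
\end{lemma}

\begin{proof}
Extend the disk $\Delta$ slightly past its boundary and take a tubular neighborhood $N$. The section above has winding number $1$, so there are oriented coordinates $N=\{(u,v)\in\mathbb{C}^2:|u|\le2,\ |v|\le1\}$ in which
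\[
\Delta=\{|u|\le1,\ v=0\},\qquad\Sigma\cap N=\{(u,su):|u|=1,\ -1\le s\le1\}.
\]
The boundary of this annulus is the Hopf link cut out of $\partial N$ by the complex lines $v=\pm u$. The annulus induces the complex orientation on one component and the opposite orientation on the other, so this link is $H_-$. The divides cut the annulus into two rectangles.

Remove from $N$ a standard ball centered on a dividing arc. What remains is a cobordism in $S^3\times I$ from $U$ to $H_-$ in which $\Sigma_{\mathbf w}$ and $\Sigma_{\mathbf z}$ are disks. By \eqref{eq:shift}, it sends the generator of $\hfl(S^3,U)$ to bigrading $(-1,0)$, where \eqref{eq:hopf} is zero. Thus $(N,\Sigma\cap N)$, as a cobordism from the empty set, induces zero. By the composition law,
\[
F_{W,\Sigma}(x)=F_{W\setminus N^\circ,\,\Sigma\setminus N^\circ}\bigl(x\otimes F_{N,\Sigma\cap N}(1)\bigr)=0.\qedhere
\]
\end{proof}

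\subsection{The trace cobordism}

Write $X=X_n(K)$ and $Y=S^3_n(K)$. Let $V\subset Y$ be a slight enlargement of the surgery solid torus. Let $J\subset\partial V$ be the $(-2)$-framed push-off of $K_n$, oriented parallel to $K_n$. It lies in the exterior of $K$, and in $S^3$ it is the cable $K_{2,2n+1}$ up to orientation.

\begin{proposition}\label{prop:onto}
Let $L$ be the union of $J$ with a possibly empty link in $Y\setminus V$. Then the map $F_1:\hfl(S^3,L)\to\hfl(Y,L)$ of Theorem \ref{thm:triangle} is surjective.
\end{proposition}

\begin{proof}
By exactness, we must show that $F_2=0$. Build its cobordism from $Y\times[0,1]$ by attaching the $(-1)$-framed $2$-handle along $K_n\times\{1\}$ and then adding a collar. Let $R\subset V$ be the annulus from $K_n$ to $J$, and let $\Delta$ be the union of $R\times\{1\}$ and the core of the handle, with the corner smoothed.

Then $\Delta$ is a compressing disk for $L\times I$. Its boundary is $J\times\{1\}$, which crosses the divides twice. The section along $\partial\Delta$ is the $I$-direction. We can rotate it to the normal direction of $R$ in $Y$, which extends over $R$ without zeros and gives $K_n$ the framing $-2$. Since the handle has framing $-1$, the Euler number of $\Delta$ is $(-1)-(-2)=1$. Now Lemma \ref{lem:vanish} applies.
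\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

An isotopy of $X$ supported near its boundary takes $K_n$ to $J$. So it suffices to show that $\ev:\fl(X,J,\alpha)\to\hfk(Y,J)$ is onto for each $\alpha\in\mathrm{H}_2(X,J)$ with boundary $[J]$.

Let $B\subset X^\circ$ be a slightly shrunken $0$-handle, and let $\beta$ be the class of a filling with input ball $B$ and surface $J\times I$. Since $\mathrm{H}_2(X)$ is generated by $[\widehat{F}]$, we have
\[
\alpha=\beta+\epsilon r[\widehat{F}]\qquad\text{for some }r\ge0\text{ and }\epsilon=\pm1.
\]
Take a meridian disk of a solid torus slightly larger than $V$ which meets $J$ once, at a dividing point. In it choose concentric disks $E_1\supset\dots\supset E_r$ whose boundaries $m_1,\dots,m_r$ lie outside $V$. Each $E_i$ is parallel to the core of the $2$-handle of $X$. So $(m_i\times I)\cup E_i$, closed up by a chain in $B$, represents $\pm[\widehat{F}]$. Orient each $E_i$ so that the sign is $\epsilon$.

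Put $L_i=J\cup m_1\cup\dots\cup m_i$. The disk $E_i$ meets $L_{i-1}$ only at the chosen dividing point, so we may cap off $m_r,\dots,m_1$ in turn. This gives maps
\[
\hfl(S^3,L_r)\xrightarrow{F_1}\hfl(Y,L_r)\to\hfl(Y,L_{r-1})\to\dots\to\hfl(Y,L_0)=\hfk(Y,J).
\]
The first is onto by Proposition \ref{prop:onto}. The others are onto when the caps carry the labels from Lemma \ref{lem:cap}.

Stack the $r$ caps in a collar of $\partial X$, on top of $L_r\times I$, and label $B$ by any $x\in\hfl(S^3,L_r)$. The result is a filling of $(X,J)$ with $r+1$ input balls. Its class is $\beta+\epsilon r[\widehat{F}]=\alpha$, and its evaluation is the image of $x$ under the surjection above. This proves Theorem \ref{thm:main}.\qed

\begin{remark}
Take $K=U$ and $n=1$, and close up these fillings with the standard ball. We obtain fillings of $\mathbb{C}P^2$ with nonzero evaluation in every class. So $\fl(\mathbb{C}P^2,\varnothing,\alpha)\ne0$ for all $\alpha$, as the conjectural description in \cite{AGL26} predicts. The rank calculation in \cite[Section 5.4]{Zhu26} gives this in the same way for infinitely many $\alpha$.
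\end{remark}

\section{Dimension bounds for the dual knot}\label{sec5}

Write $d_n=\dim\hfk(S^3_n(K),K_n)$, $g=g(K)$ and $\tau=\tau(K)$. Let $G_a$ be the homology of the subcomplex of $\widehat{\mathrm{CF}}(S^3)$ on which the Alexander filtration of $K$ is at most $a$. By the definition of $\tau$, the map $G_a\to\hf(S^3)=\F$ is nonzero exactly when $a\ge\tau$.

\begin{theorem}[{\cite[Theorems 1.2 and 3.6]{Hed07}}]\label{thm:hedden}
For every integer $n$,
\[
d_n=|n-2\tau|-2(g-\tau+1)+2\sum_{a=-g}^{g}\dim G_a.
\]
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Theorem \ref{thm:main} gives $\dim\fl(X_n(K),K_n,\alpha_k)\ge d_n$. We check the three lower bounds for $d_n$ in order.

For $n\ne0$, there is a spectral sequence from $\hfk(S^3_n(K),K_n)$ to $\hf(S^3_n(K))$ \cite{OS11}. The latter has Euler characteristic $|n|$, so $d_n\ge|n|$.

Let $r_a$ be the dimension of the kernel of $G_a\to\F$, which is zero for $|a|>g$. Theorem \ref{thm:hedden} says that $d_n=|n-2\tau|+2\sum_ar_a$. The kernel of $G_{a-1}\to G_a$ has dimension at most $r_{a-1}$. Its cokernel has dimension at most $r_a$ for $a\ne\tau$, and at most $r_a+1$ for $a=\tau$. These two dimensions add up to $\dim\hfk(K,a)$. Summing over $a$ gives $\dim\hfk(K)\le2\sum_ar_a+1$, and hence
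\begin{equation}\label{eq:bound}
d_n\ge|n-2\tau|+\dim\hfk(K)-1.
\end{equation}

The curve $J=\pm(2\lambda+(2n+1)\mu)$ meets each of $\lambda+n\mu$ and $\lambda+(n+1)\mu$ once, so it is isotopic to the dual knot in both surgeries. Theorem \ref{thm:triangle} with $L=J$ and Theorem \ref{thm:hedden} therefore give
\[
\dim\hfk(K_{2,2n+1})\le d_n+d_{n+1}\le2d_n+1.
\]

Finally, suppose that $d_n=0$. Then \eqref{eq:bound} forces $\dim\hfk(K)=1$ and $n=2\tau$. Since knot Floer homology detects the genus \cite{OS04}, we get $K=U$ and $n=0$. In every other case, each of the infinitely many summands is nonzero.
\end{proof}

\section{Further Questions}\label{sec6}

Theorem \ref{thm:main} leaves open the other half of Chen's question. The summands computed in \cite{AGL26} for the empty link are infinite-dimensional, which suggests that the kernel of $\ev$ is large.

\begin{question}
If $(K,n)\ne(U,0)$, is each summand $\fl(X_n(K),K_n,\alpha_k)$ infinite-dimensional?
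\end{question}

Our compressing disk exists because a component of the boundary link is parallel to the dual knot.

\begin{question}
For which other links $L\subset S^3_n(K)$ is $\ev:\fl(X_n(K),L)\to\hfl(S^3_n(K),L)$ surjective?
\end{question}

\end{document}
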